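\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Mod}[1]{{}_{#1}\mathbb{M}}

\begin{document}

\title{\bf\Large Complete polynomial invariants for semisimple and cosemisimple Hopf algebras}
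\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wakui attached to a semisimple and cosemisimple Hopf algebra polynomials which depend only on its monoidal category of representations. We enlarge his family and prove the converse: over an algebraically closed field of any characteristic, two such Hopf algebras have the same polynomials if and only if their representation categories are monoidally equivalent. In characteristic $0$, Kuperberg's invariants of compact $3$-manifolds already suffice. We also show that a complex modular category is determined by its colored link invariants and, up to an explicit sign twist, by its invariants of surface bundles over the circle. Examples show that the number of link components cannot be bounded.
\end{abstract}

{\small {\bf Mathematics Subject Classifications (2020):} 16T05, 18M20, 57K16}

\section{Introduction}

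Two Hopf algebras are called \emph{monoidally Morita equivalent} if their representation categories are equivalent as linear monoidal categories. One would like to decide this relation by comparing invariants. For a finite-dimensional semisimple and cosemisimple Hopf algebra $A$, Wakui \cite{W1} defined polynomials $P_A^{(d)}(x)$ from the quantum invariants of the $(+1)$-framed unknot, taken over all braidings of $A$. His main theorem \cite[Theorem 2.6]{W1} says that monoidally Morita equivalent Hopf algebras have the same polynomials. The converse is false; for instance, all the polynomials equal $1$ when $A$ has no braiding.

In this paper we extend Wakui's construction to a family for which the converse holds. We replace the unknot by a \emph{network} $\Gamma$, that is, a system of curves on spheres with holes. A network acts on a space of invariant tensors of the regular representation, and we denote the characteristic polynomial of this action by $P_{A,\Gamma}(x)$. Wakui's polynomials come from a network with one kink, while networks without crossings need no braiding. Over an algebraically closed field of any characteristic we prove (Theorem~\ref{hopf}) that
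\begin{quote}
\emph{$A$ and $B$ are monoidally Morita equivalent if and only if $P_{A,\Gamma}(x)=P_{B,\Gamma}(x)$ for all networks $\Gamma$ without crossings.}
\end{quote}
Networks with crossings determine the braided category in the same way. In characteristic $0$ the polynomials may be replaced by Kuperberg's invariants \cite{Ku} of compact $3$-manifolds (Corollary~\ref{kup}). In positive characteristic they may not (Example~\ref{charp}).

The proof works for spherical fusion categories, and it settles how much of a complex modular category is seen by its topological invariants. The invariants of colored framed links in $S^3$ determine the category (Theorem~\ref{colored}). The Reshetikhin--Turaev invariants of closed $3$-manifolds determine it exactly up to a sign twist, and surface bundles over the circle suffice for this (Theorem~\ref{closed}). In particular, the Drinfel'd center of the representation category of a complex semisimple Hopf algebra is determined by the characters of its mapping class group representations (Corollary~\ref{double}). On the other hand, for every $n$ there are finite groups whose Drinfel'd doubles have inequivalent braided representation categories, but the same invariants for all colored links with at most $n$ components (Theorem~\ref{nobound}).

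Let us describe the closest earlier work. Wakui's polynomials were refined to braided invariants in \cite{W2}. Other monoidal Morita invariants are the higher Frobenius--Schur indicators \cite{NS} and Shimizu's braid group representations \cite{Sh}. Datt, Kodiyalam and Sunder \cite{DKS} and Meir \cite{Me} used invariant theory to find complete invariants of semisimple Hopf algebras up to \emph{isomorphism} in characteristic $0$. We follow their strategy of separating closed orbits by tensor contractions. The gauge orbit of an associator is known to be closed \cite{ENO,HT,E}, and Hagge and Titsworth \cite{HT} deduced that fusion categories with given fusion rules are separated by gauge-invariant functions of the structure constants. What we add is that the separating invariants can be taken from a universal family with a topological meaning, with no labeling of simple objects and in every characteristic.

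Mignard and Schauenburg \cite{MS} showed that modular data do not determine a modular category. Further links \cite{BD,KMS} and mapping class groups of higher genus \cite{WW} were then used to separate their examples. Recently Luo and Tian \cite{LT} proved that links with at most two components do not suffice in general; Theorem~\ref{nobound} extends this to every $n$. McNamara and Wang \cite{MW} proved that a unitary field theory, regarded as a functor on bordisms, is determined by its closed partition function. Our results concern the modular category itself and do not assume unitarity. As far as we know, the completeness theorems above are new also in the unitary case.

The paper has six sections. Section~2 defines the polynomials, and Section~3 proves that they are complete. Section~4 treats links and closed $3$-manifolds. Section~5 contains examples showing that the results are sharp. The last section is an appendix which proves the statement from invariant theory used in Section~3.

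Throughout, $\kk$ is an algebraically closed field and Hopf algebras are finite-dimensional. We write $\Mod{A}$ for the category of finite-dimensional left $A$-modules and $D(A)$ for the Drinfel'd double. For a spherical fusion category $\cC$, we write $\Irr(\cC)$ for a full set of non-isomorphic simple objects and $d_a$ for the dimension of $a\in\Irr(\cC)$. The scalars $d_a$ are non-zero, and we always assume that $\dim\cC=\sum_a d_a^2$ is non-zero in $\kk$. A ribbon category means a braided spherical fusion category. Our general references are \cite{EGNO} for tensor categories and \cite{Tu,TV} for graphical calculus and quantum invariants.

\section{Definition of the polynomial invariants}

In this section we define networks and their polynomials, and compare them with known invariants.

A \emph{word} $w$ is a finite sequence of signs. Let $w^*$ be the word obtained by reversing the order and changing all signs. For an object $X$ of a spherical fusion category $\cC$, put $X^+=X$ and $X^-=X^*$, let $X^w$ be the corresponding tensor product, and set
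$$H_w=\Hom(\one,X^w).$$
Joining corresponding strands gives a perfect pairing of $H_{w^*}$ with $H_w$. By sphericity it is unchanged when $w$ and $w^*$ are exchanged. We use it to identify $H_{w^*}$ with $H_w^*$.

A \emph{network} $\Gamma$ consists of the following data.
\begin{enumerate}
\item[(N1)] Finitely many oriented $2$-spheres, with finitely many disjoint discs removed. These discs are the \emph{holes}, and each has a base point on its boundary.
\item[(N2)] A diagram of oriented arcs and circles on these surfaces, possibly with over- and under-crossings. The arcs end on the holes, away from the base points. Their directions, read from the base point, assign a word to each hole.
\item[(N3)] Some disjoint pairs of holes, where the words of a pair are of the form $w,w^*$, and an ordering of the remaining holes, which are called \emph{free}.
\end{enumerate}
A network is \emph{planar} if it has no crossings, and \emph{closed} if it has no free holes. When crossings occur we assume that $\cC$ is ribbon and use the blackboard framing.

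Color all strands by $X$, and put a vector of $H_w$ in each hole with word $w$. The graphical calculus assigns a scalar to each sphere, and we multiply these scalars. In each pair of holes we insert the canonical element $\sum_i v_i\otimes v^i\in H_w\otimes H_{w^*}$ formed from dual bases. The result is a multilinear form $Z_X(\Gamma)$ in the vectors at the free holes.

Suppose that the free holes have words $w_1,\dots,w_m,w_1^*,\dots,w_m^*$. Then $Z_X(\Gamma)$ is an endomorphism of $H_{w_1}\otimes\dots\otimes H_{w_m}$, and we define
$$P_{X,\Gamma}(x)=\det\bigl(x-Z_X(\Gamma)\bigr)\in\kk[x].$$
Whenever we write $P_{X,\Gamma}$, the network is understood to be of this form. For closed $\Gamma$ we have $P_{X,\Gamma}(x)=x-Z_X(\Gamma)$.

\begin{lem}\label{calc}
A tensor built from network tensors and identity maps by tensor products, permutations and contractions is a network tensor. The new network does not depend on $(\cC,X)$, and it is planar if the given ones are.
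\end{lem}
\begin{proof}
The three operations correspond to taking a disjoint union, reordering the free holes, and pairing two free holes. The identity of $H_w$ is given by a sphere with two holes joined by parallel arcs.
\end{proof}

We call $X$ \emph{admissible} if the multiplicity of every simple object in $X$ is non-zero in $\kk$.

Let $A$ be a semisimple and cosemisimple Hopf algebra. By Etingof and Gelaki \cite[Theorem 3.1, Corollary 3.2]{EG}, we have $S^2=\id$, and the dimensions of $A$ and of all simple $A$-modules are non-zero in $\kk$. Hence $\Mod{A}$ is spherical, with the dimensions of vector spaces as categorical dimensions, and the regular module $A$ is admissible. For planar $\Gamma$ we denote by $Z_A(\Gamma)$ and $P_{A,\Gamma}(x)$ the invariants of the regular module. A universal $R$-matrix $R$ makes $\Mod{A}$ a ribbon category, and then we write $P_{A,R,\Gamma}(x)$ for arbitrary $\Gamma$.

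\begin{exam}
Take one sphere with two free holes of word $+-$, join them by two arcs, and put a kink in one arc. For one choice of the sign of the kink, $Z_X(\Gamma)$ is multiplication by the Drinfel'd element on $\End_A(X)$. Let $X$ be the sum of the non-isomorphic simple modules of dimension $d$. Then the product of the $P_{X,\Gamma}(x)$ over all universal $R$-matrices is Wakui's $P_A^{(d)}(x)$.

Similarly, join two holes by $n$ parallel arcs and shift one base point by one step. This planar network gives the rotation of $\Hom(\one,X^{\otimes n})$, whose trace is the $n$-th Frobenius--Schur indicator \cite{NS}.
\end{exam}

\begin{lem}\label{inv}
Let $A$ and $B$ be semisimple and cosemisimple. If they are monoidally Morita equivalent, then $P_{A,\Gamma}=P_{B,\Gamma}$ for all planar $\Gamma$. If $(\Mod{A},R)$ and $(\Mod{B},R')$ are braided equivalent, then $P_{A,R,\Gamma}=P_{B,R',\Gamma}$ for all $\Gamma$.
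\end{lem}
\begin{proof}
A monoidal equivalence preserves the dimensions of modules \cite[Lemma 2.4]{W1}. So it takes $A\cong\bigoplus_a a^{\oplus\dim a}$ to $B$. Two pivotal structures differ by a scalar on each simple object, and this scalar rescales $d_a$. Hence an equivalence preserving the $d_a$ preserves the spherical structure. The induced isomorphisms of the spaces $H_w$ therefore intertwine the network operators.
\end{proof}

Closed planar networks are Heegaard diagrams. Fill the spheres with balls and attach a $1$-handle at each pair of holes. The arcs close up to disjoint curves on the boundary. Attaching $2$-handles along all the curves gives a compact oriented $3$-manifold $M_\Gamma$. Every compact connected oriented $3$-manifold with non-empty boundary arises in this way.

Kuperberg \cite[Sections 4 and 5]{Ku} defined an invariant $\sharp(M,A)$ of compact connected oriented $3$-manifolds whose boundary components are labeled upper or lower. It is unchanged when a ball is removed. We label every boundary component upper.

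\begin{lem}\label{heegaard}
If $\Gamma$ is closed and planar and $M_\Gamma$ is connected, then
$$Z_A(\Gamma)=(\dim A)^{\chi(M_\Gamma)-1}\,\sharp(M_\Gamma,A).$$
\end{lem}
\begin{proof}
Let $\Lambda\in A$ be the integral with $\varepsilon(\Lambda)=1$. The duality of $\Mod{A}$ is that of vector spaces, so an arc is a contraction of indices. The canonical element of $H_w\otimes H_{w^*}$ is the matrix of the projection onto invariants, which is the action of $\Lambda$. Thus each $1$-handle contributes an iterated coproduct of $\Lambda$, with antipodes on the negatively oriented strands. Each curve contributes the regular character of the product of the factors met along it.

With the matching orientation convention, this is Kuperberg's contraction, except that he uses $(\dim A)\Lambda$ in place of $\Lambda$. He then multiplies by $(\dim A)^{g-h_1-h_2}$, where $g$ is the genus of the diagram and $h_i$ is the number of $i$-handles. The formula follows from $\chi(M_\Gamma)=1-g+h_2$.
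\end{proof}

\section{Completeness of the polynomial invariants}

In this section we prove the converse of Lemma~\ref{inv}. We encode $(\cC,X)$ by finitely many network tensors and show that their orbit under change of basis is closed. The result of the Appendix then applies.

\subsection{The structure tensors}

Let $X$ be admissible, and write $X=\bigoplus_a X_a\otimes a$ with non-zero vector spaces $X_a$. Put $V_{ab}^c=\Hom(c,a\otimes b)$ and
\begin{align*}
U&=\End(X)=\bigoplus_a\End(X_a),\\
V&=\Hom(X,X\otimes X)=\bigoplus_{a,b,c}X_a\otimes X_b\otimes X_c^*\otimes V_{ab}^c .
\end{align*}
Thus $U\cong H_{+-}$ and $V\cong H_{++-}$. The categorical trace $t\in U^*$ identifies $U^*$ with $U$, and $V^*$ with $\Hom(X\otimes X,X)$.

Let $\xi=\xi(\cC,X)$ be the following list of tensors over $U$ and $V$.
\begin{enumerate}
\item[(i)] The multiplication $\mu$ and the unit of $U$, the trace $t$, and the element $\gamma\in U\otimes U$ inverse to the form $t\circ\mu$.
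\item[(ii)] The three actions of $U$ on $V$ by composition. They make $V$ a module over $U\otimes U\otimes U^{\rm op}$.
\item[(iii)] The two forms on $V\times V\times V^*\times V^*$ given by
\begin{align*}
F^+(v_1,v_2,\phi_1,\phi_2)&=t\bigl(\phi_2(\id\otimes\phi_1)(v_1\otimes\id)v_2\bigr),\\
F^-(v_1,v_2,\phi_1,\phi_2)&=t\bigl(\phi_2(\phi_1\otimes\id)(\id\otimes v_1)v_2\bigr).
\end{align*}
\item[(iv)] In the ribbon case, the two endomorphisms $v\mapsto c_{X,X}^{\pm1}\,v$ of $V$.
\end{enumerate}
Each is the tensor of a network on one sphere, and the networks for (i)--(iii) are planar. The group $\GG=GL(U)\times GL(V)$ acts on the space of lists of tensors of these types.

Let $\kappa$ be the list of matrices of the associator and its inverse with respect to the spaces $V_{ab}^c$. In the ribbon case we include the matrices of the braiding and its inverse. The gauge group $K=\prod_{a,b,c}GL(V_{ab}^c)$ acts on such lists. It is also the automorphism group of the $U\otimes U\otimes U^{\rm op}$-module $V$.

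Consider a block
$$V_{ab}^e\otimes V_{ec}^h\longrightarrow V_{bc}^f\otimes V_{af}^h$$
of the associator. The corresponding block of $F^+$ is this matrix, multiplied by $d_f^{-1}$ and tensored with the identity tensors of $X_a,X_b,X_c,X_e,X_f,X_h$. The remaining blocks of $F^+$ are zero. The same description holds for $F^-$ and the inverse associator. The tensors (iv) are the braiding matrices tensored with flips of the spaces $X_a$. Consequently
\begin{equation}\label{jmap}
\text{the tensors (iii) and (iv) are }j(\kappa),
\end{equation}
where $j$ is an injective $K$-equivariant linear map depending only on the $X_a$, the $V_{ab}^c$ and the $d_a$.

\begin{lem}\label{recover}
Let $X\in\cC$ and $Y\in\cD$ be admissible. Suppose that linear isomorphisms of the spaces $U$ and $V$ carry $\xi(\cC,X)$ to $\xi(\cD,Y)$. Then there is an equivalence of spherical categories $\cC\to\cD$ taking $X$ to an object isomorphic to $Y$. It is braided if the tensors {\rm (iv)} are included.
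\end{lem}
\begin{proof}
The isomorphism of the algebras $U$ is induced by a bijection $\sigma:\Irr(\cC)\to\Irr(\cD)$ and isomorphisms $X_a\cong Y_{\sigma a}$. Since $t=\sum_a d_a\operatorname{Tr}_{X_a}$ is preserved, $d_{\sigma a}=d_a$. The isomorphism of the spaces $V$ is a module map, so it is induced by isomorphisms $V_{ab}^c\cong V_{\sigma a,\sigma b}^{\sigma c}$. By \eqref{jmap}, these match the associators, and the braidings if present. They therefore define a monoidal (or braided) equivalence inducing $\sigma$. It preserves the $d_a$, and hence the spherical structure.
\end{proof}

\subsection{Closedness of the orbit}

The next lemma is known; see \cite[Section 9]{ENO}, \cite[Lemma 4.2]{E} and \cite[Lemma 3.3]{HT}. We recall the proof in our normalization. It uses Ocneanu rigidity: a fusion category of non-zero global dimension has finitely many tensor autoequivalences up to isomorphism \cite[Theorem 2.31 and Section 9]{ENO}.

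\begin{lem}\label{gauge}
The orbit $K\kappa$ is closed.
\end{lem}
\begin{proof}
A point $\kappa'$ of the closure satisfies the invertibility, pentagon and (in the ribbon case) hexagon equations. Tensoring with $\one$ on either side is an equivalence and $\one\otimes\one\cong\one$. So $\kappa'$ defines a monoidal category \cite[Definition 2.1.1]{EGNO}.

On $a\otimes a^*\otimes a$, take the entries of the associator and of its inverse for which both intermediate objects are $\one$. Their product is $K$-invariant and equals $d_a^{-2}$ at $\kappa$, hence also at $\kappa'$. Since it is non-zero, $a^*$ is still a left and right dual of $a$. The inverse of this product is the squared norm of $a$. Thus $\kappa'$ defines a fusion category of global dimension $\dim\cC\ne0$.

The stabilizer of $\kappa'$ consists of tensor structures on the identity functor. It contains the group $K_0$ of coboundaries, which act on $V_{ab}^c$ by scalars $u_au_bu_c^{-1}$. By Ocneanu rigidity $K_0$ has finite index in the stabilizer. So every orbit in the closure has dimension $\dim K-\dim K_0$. Orbits in the boundary of an orbit have smaller dimension, so the boundary is empty.
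\end{proof}

\begin{lem}\label{fiber}
Let an algebraic group $G$ act on varieties $Y$ and $Y'$. If $(y,y'')$ is in the closure of $G(y,y')$, then $y''$ is in the closure of $G_y\,y'$.
\end{lem}
\begin{proof}
The map $G\times Y'\to Gy\times Y'$, $(g,z)\mapsto(gy,gz)$, is flat and hence open. So taking preimages under it commutes with taking closures. The preimage of $G(y,y')$ is $G\times G_y\,y'$, and $(1,y'')$ maps to $(y,y'')$.
\end{proof}

\begin{prop}\label{orbit}
If $X$ is admissible, then the orbit $\GG\xi$ is closed.
\end{prop}
\begin{proof}
Let $\xi'$ be in the closure. It satisfies the algebra and module axioms, because these are closed conditions. We move $\xi'$ to $\xi$ by elements of $\GG$.

Compose the regular trace form of $U$ with $\gamma$, and take the determinant of the resulting endomorphism of $U$. This is a $\GG$-invariant polynomial. It is non-zero at $\xi$, since the regular trace of $\End(X_a)$ is $(\dim X_a)\operatorname{Tr}_{X_a}$ and $X$ is admissible. So the multiplication $\mu'$ of $\xi'$ has a non-degenerate trace form, and is semisimple. A semisimple algebra has an open orbit in the variety of algebra structures \cite{Ga}. Since $\mu'$ is in the closure of $GL(U)\mu$, the two orbits coincide. We may thus assume $\mu'=\mu$. By Lemma~\ref{fiber}, $\xi'$ lies in the closure of $(\Aut(U)\times GL(V))\xi$.

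For $u\in U^\times$, conjugation by $u$ on $U$ together with $v\mapsto(u\otimes u)vu^{-1}$ on $V$ fixes $\xi$. The inner automorphisms have finite index in $\Aut(U)$. Hence $(\Aut(U)\times GL(V))\xi$ is a finite union of translates of $GL(V)\xi$, and we may assume that $\xi'$ is in the closure of $GL(V)\xi$. Now $\xi$ and $\xi'$ have the same tensors (i).

A module over the semisimple algebra $U\otimes U\otimes U^{\rm op}$ is determined by the ranks of its idempotents, and the rank of an idempotent matrix is locally constant. So the module structures (ii) of $\xi$ and $\xi'$ are isomorphic, and we may assume that they are equal. By Lemma~\ref{fiber}, $\xi'$ is in the closure of $K\xi$. This orbit is closed by \eqref{jmap} and Lemma~\ref{gauge}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $X\in\cC$ and $Y\in\cD$ be admissible objects of spherical fusion categories of non-zero global dimension.
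\begin{enumerate}
\item[(1)] If $P_{X,\Gamma}=P_{Y,\Gamma}$ for all planar networks $\Gamma$, then there is an equivalence of spherical categories $\cC\to\cD$ taking $X$ to an object isomorphic to $Y$.
\item[(2)] If $\cC$ and $\cD$ are ribbon and $P_{X,\Gamma}=P_{Y,\Gamma}$ for all networks, then there is such an equivalence of ribbon categories.
\end{enumerate}
If $\ch(\kk)=0$, then closed networks suffice in both parts.
\end{thm}
\begin{proof}
The degrees of the polynomials of the identity networks show that $\dim U$ and $\dim V$ are the same for $X$ and $Y$. In characteristic $0$ we may use the traces of these networks instead, which are values of closed networks. So we can regard $\xi(\cC,X)$ and $\xi(\cD,Y)$ as points of one representation of $\GG$.

By Lemma~\ref{calc}, every contraction scheme in the sense of Section~6 is realized by a network, and a scalar scheme by a closed network. Both orbits are closed by Proposition~\ref{orbit}, so they coincide by Proposition~\ref{sep}. Now apply Lemma~\ref{recover}.
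\end{proof}

Taking the regular modules and using Lemma~\ref{inv}, we obtain the following.

\begin{thm}\label{hopf}
Let $A$ and $B$ be semisimple and cosemisimple Hopf algebras over $\kk$.
\begin{enumerate}
\item[(1)] They are monoidally Morita equivalent if and only if $P_{A,\Gamma}(x)=P_{B,\Gamma}(x)$ for all planar networks $\Gamma$.
\item[(2)] Given universal $R$-matrices $R$ and $R'$, the categories $(\Mod{A},R)$ and $(\Mod{B},R')$ are braided equivalent if and only if $P_{A,R,\Gamma}(x)=P_{B,R',\Gamma}(x)$ for all networks $\Gamma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{kup}
In characteristic $0$, semisimple Hopf algebras $A$ and $B$ are monoidally Morita equivalent if and only if $\sharp(M,A)=\sharp(M,B)$ for every compact connected oriented $3$-manifold $M$.
\end{cor}
\begin{proof}
Semisimplicity implies cosemisimplicity in characteristic $0$. Either condition gives $\dim A=\dim B$, since the invariant of a solid torus is the dimension. The value of a network is multiplicative under disjoint union. So the assertion follows from Lemmas~\ref{inv} and~\ref{heegaard} and the last sentence of Theorem~\ref{main}.
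\end{proof}

\begin{rem}
The definition of $P_{A,\Gamma}(x)$ makes sense over any field and commutes with extension of scalars. Over an arbitrary field, therefore, $A$ and $B$ have the same polynomials exactly when they become monoidally Morita equivalent over the algebraic closure. Our proof does not give an explicit bound on the size of the networks needed in a given dimension.
\end{rem}

\section{Links and closed $3$-manifolds}

In this section we show that for modular categories the networks can be replaced by tangles and links. We then pass to closed $3$-manifolds.

Let $\cC$ be a ribbon category and put $\delta=\dim\cC$. For a framed oriented link $L$ with $n$ components and $\mathbf a\in\Irr(\cC)^n$, let $\langle L;\mathbf a\rangle$ be the Reshetikhin--Turaev invariant. Let $\Omega=\sum_a d_a\,a$ be the Kirby color, and let $\{L\}$ be the invariant with all components colored by $\Omega$. For $\cC=\Mod{A}$, the color $\Omega$ acts as the regular module.

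A \emph{belt} is a $0$-framed, $\Omega$-colored unknot around a bundle of parallel strands. We use the standard killing property of a modular category. If the strands carry the object $W$, then
\begin{equation}\label{kill}
\text{the belt acts on $W$ as }\ \delta\sum_i v_i\circ v^i ,
\end{equation}
where $\{v_i\}$ and $\{v^i\}$ are dual bases of $\Hom(\one,W)$ and $\Hom(W,\one)$.

\subsection{Tangles and links}

\begin{lem}\label{tangle}
Let $\Gamma$ be a network with free words $w_1,\dots,w_m,w_1^*,\dots,w_m^*$, and put $w=w_1\cdots w_m$. There is a framed tangle $T$ from $w$ to $w$, containing some number $g$ of belts, with the following property. Let $\cC$ be any modular category, and color the other components of $T$ by $X$. Then $T$ acts as $\delta^g Z_X(\Gamma)$ on the summand $H_{w_1}\otimes\dots\otimes H_{w_m}\otimes\one$ of $X^w$, and as zero on a complement. If $\Gamma$ is closed, then $T$ is a link.
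\end{lem}
\begin{proof}
Regard the spheres of $\Gamma$ as ribbon graphs placed side by side in $\mathbb R^2\times[0,1]$, with a coupon at each hole. By an isotopy, drag the two coupons of each pair next to each other. Drag the first $m$ free coupons to the bottom and the other $m$ to the top. Now delete the coupons: join the strands of each pair, and extend the strands of the free coupons to the boundary. Put a belt around each of these bundles. By \eqref{kill}, the belts reinsert the coupons, summed over dual bases, each with a factor $\delta$.
\end{proof}

Recall that $\Mod{A}$ is modular when $(A,R)$ is factorizable. For a framed tangle $T$ from a word $w$ to itself, let $P_{A,R,T}(x)$ be its characteristic polynomial on the vector space $A^w$, all components being colored by the regular module.

\begin{thm}\label{fact}
Let $(A,R)$ and $(B,R')$ be semisimple and cosemisimple quasitriangular Hopf algebras whose module categories are modular. These categories are braided equivalent if and only if $P_{A,R,T}(x)=P_{B,R',T}(x)$ for all $T$. If $\ch(\kk)=0$, it suffices that $\{L\}_R=\{L\}_{R'}$ for all framed links $L$.
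\end{thm}
\begin{proof}
The characteristic polynomial of an endomorphism $f$ of a module $W$ is $\prod_a\det(x-f|\Hom(a,W))^{\dim a}$. So necessity follows as in Lemma~\ref{inv}.

Conversely, a single strand gives $\dim A=\dim B$; in characteristic $0$ the unknot does. Apply Lemma~\ref{tangle} to the identity networks and count non-zero eigenvalues. This shows that the spaces $H_w$ have the same dimensions for $A$ and $B$. The same lemma then shows that all network polynomials agree, or in characteristic $0$ that all closed networks have the same values. Apply Theorem~\ref{main}.
\end{proof}

Multiplying over all braidings, as Wakui does, gives a converse to his theorem which uses only links.

\begin{cor}
Let $\ch(\kk)=0$, and for a semisimple Hopf algebra $A$ and a framed link $L$ put $P_{A,L}(x)=\prod_R(x-\{L\}_R)$, where $R$ runs over the finite set of universal $R$-matrices. Suppose that $A$ has a factorizable $R$-matrix. Then a semisimple Hopf algebra $B$ is monoidally Morita equivalent to $A$ if and only if $P_{A,L}=P_{B,L}$ for all $L$.
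\end{cor}
\begin{proof}
A monoidal equivalence matches the braidings, which gives necessity. Conversely, we have $\sum_R\{L\}_R=\sum_{R'}\{L\}_{R'}$ for all $L$. Each map $L\mapsto\{L\}_R$ is a character of the monoid of links under split union. By linear independence of characters, for a factorizable $R$ there is an $R'$ with $\{L\}_R=\{L\}_{R'}$ for all $L$.

The unknot gives $\dim A=\dim B$. The $0$-framed Hopf link has value $\delta\sum_a d_a^2$, where $a$ runs over the transparent simple objects. Hence $(\Mod{B},R')$ has no non-trivial transparent simple object, so it is modular. Apply Theorem~\ref{fact}.
\end{proof}

\begin{thm}\label{colored}
Let $\cC$ and $\cD$ be modular categories in characteristic $0$. Let $\sigma:\Irr(\cC)\to\Irr(\cD)$ be a bijection such that $\langle L;\mathbf a\rangle_\cC=\langle L;\sigma\mathbf a\rangle_\cD$ for all framed oriented links $L$ and all colorings $\mathbf a$. Then $\sigma$ is induced by a ribbon equivalence.
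\end{thm}
\begin{proof}
The unknot shows that $d_{\sigma a}=d_a$, so $\sigma$ matches the Kirby colors. Choose pairwise distinct positive integers $m_a$, and put $X=\bigoplus_a a^{\oplus m_a}$ and $Y=\bigoplus_a(\sigma a)^{\oplus m_a}$. By Lemma~\ref{tangle}, $Z_X(\Gamma)=Z_Y(\Gamma)$ for all closed networks. Theorem~\ref{main} gives a ribbon equivalence taking $X$ to $Y$. It induces $\sigma$ because the $m_a$ are distinct.
\end{proof}

\subsection{Closed $3$-manifolds}

In this subsection $\kk=\mathbb C$ and $\cC$ is modular. We use that $d_a^2>0$ \cite[Theorem 2.3]{ENO}, and that the twist $\theta$ has finite order (Vafa's theorem; see \cite{EGNO}). Let $\Delta_\pm$ be the value of $\{\cdot\}$ on the $(\pm1)$-framed unknot, so that $\Delta_+\Delta_-=\delta$. Let $M$ be obtained by surgery on $L$, and let the linking matrix have $b_+$ positive, $b_-$ negative and $b_0$ zero eigenvalues. Then $b_0=b_1(M)$, and the Reshetikhin--Turaev invariant is
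\begin{equation}\label{RT}
\tau_\cC(M)=\delta^{-(b_0+1)/2}\,\Delta_+^{-b_+}\Delta_-^{-b_-}\,\{L\}.
\end{equation}

A \emph{sign character} of $\cC$ is a map $\epsilon:\Irr(\cC)\to\{\pm1\}$ such that $\epsilon(c)=\epsilon(a)\epsilon(b)$ whenever $V_{ab}^c\neq0$. Define a modular category $\cC^\epsilon$, with the same underlying monoidal category, as follows. Multiply the pivotal structure on $a$ by $\epsilon(a)$, and multiply the braiding $c_{a,b}$ by $-1$ when $\epsilon(a)=\epsilon(b)=-1$. Equivalently, tensor the objects with $\epsilon(a)=-1$ with an odd line of dimension $-1$ and trivial twist. Therefore
\begin{equation}\label{sign}
\langle L;\mathbf a\rangle_{\cC^\epsilon}=\epsilon(a_1)\cdots\epsilon(a_n)\,\langle L;\mathbf a\rangle_\cC .
\end{equation}

The first lemma below uses the finite order of the twist in the same way as the congruence moves studied by Gilmer \cite{Gi}.

\begin{lem}\label{fibered}
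Let $N\ge1$, and let $L$ be a framed oriented link with $n$ components whose linking matrix has all row sums $0$. There is a framed link $L'$ with the following properties.
\begin{enumerate}
\item[(1)] In every modular category with $\theta^N=\id$ we have $\{L'\}=\{L\}$, and likewise for the mirror images.
\item[(2)] Surgery on $L'$ gives a surface bundle over the circle, and $(b_+,b_-,b_0)=(0,n-1,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $L$ as the closure of a braid in the standard generators $s_1,\dots,s_r$. Replace each $s_j^{-1}$ by $s_j^{2N-1}$, and append $s_1^{2N}\cdots s_r^{2N}$. Let $L'$ be the closure of the new braid. Give it the framing of a Seifert surface, that is, the framing for which the linking matrix has row sums $0$.

The linking numbers of $L'$ and $L$ agree modulo $N$, and hence so do the framings. The self-writhes of the components agree modulo $2N$. Moreover $s_j^{2N}$ acts as the identity, because $c_{b,a}c_{a,b}=\theta_{a\otimes b}(\theta_a\otimes\theta_b)^{-1}$. This proves (1).

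The new braid is positive and contains every generator. By Stallings \cite{St}, its closure is a fibered link whose fiber is a Seifert surface. Surgery along the framing of the fiber caps off the fibers by discs, and so gives a surface bundle. The linking numbers of $L'$ are non-negative, and the graph on the components formed by the positive ones is connected. Thus the linking matrix is the negative of the Laplacian of a connected weighted graph. This proves (2).
\end{proof}

The next proof is modeled on Lov\'asz's argument for graph homomorphism functions \cite{Lo}.

\begin{lem}\label{uncolor}
Suppose that $\{L\}_\cC=\{L\}_\cD$ for all framed links. Then there are a sign character $\epsilon$ of $\cC$ and a bijection $\sigma:\Irr(\cC)\to\Irr(\cD)$ such that $\langle L;\mathbf a\rangle_{\cC^\epsilon}=\langle L;\sigma\mathbf a\rangle_\cD$ for all $L$ and $\mathbf a$.
\end{lem}
\begin{proof}
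Put $I=\Irr(\cC)$ and $J=\Irr(\cD)$. The unknot shows that $\delta$ is the same for both categories. Consider links $L$ with $n$ marked and numbered components. For $\mathbf a\in I^n$, color these by $\mathbf a$ and the others by $\Omega$, and let $f_L(\mathbf a)$ be the invariant divided by $\prod_i d_{a_i}$. Define $f_L$ on $J^n$ in the same way. The hypothesis says that
\begin{equation}\label{sum}
\sum_{\mathbf a\in I^n}f_L(\mathbf a)\prod_i d_{a_i}^2=\sum_{\mathbf b\in J^n}f_L(\mathbf b)\prod_i d_{b_i}^2 .
\end{equation}

Given $L_1$ and $L_2$, take their split union, join corresponding marked components by bands, and put a belt around each band. By \eqref{kill}, the new link has the function $\delta^n f_{L_1}f_{L_2}$. The unlink has the function $1$. So the $f_L$ span a unital algebra of functions on the finite set $I^n\sqcup J^n$, and \eqref{sum} holds for all its elements. This algebra contains the indicator function of each class of points which it does not separate. Since all weights in \eqref{sum} are positive, every $\mathbf a\in I^n$ has a partner $\mathbf b\in J^n$ such that $f_L(\mathbf a)=f_L(\mathbf b)$ for all $L$.

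Two parallel unknots of opposite orientation, or three of the same orientation, surrounded by a belt give the functions
\begin{equation}\label{tests}
\delta\,\frac{\dim\Hom(a,b)}{d_ad_b},\qquad
\delta\,\frac{\dim\Hom(\one,a\otimes b\otimes c)}{d_ad_bd_c}.
\end{equation}
Adding a split marked unknot does not change a function $f_L$. Hence the first function in \eqref{tests} shows that partners satisfy $a_i=a_j$ if and only if $b_i=b_j$.

Let $\mathbf a$ list each element of $I$ exactly $r$ times. Its partner defines an injection $\sigma_r:I\to J$, which preserves $f_L$ for all links with at most $r$ marked components. One injection $\sigma$ occurs for infinitely many $r$, and so it preserves all $f_L$. By symmetry $|I|=|J|$, so $\sigma$ is bijective.

The first function in \eqref{tests} now gives $d_{\sigma a}=\epsilon(a)d_a$ with $\epsilon(a)=\pm1$. Dimensions of vector spaces are non-negative, so the second gives $\epsilon(a)\epsilon(b)\epsilon(c)=1$ whenever $\Hom(\one,a\otimes b\otimes c)\ne0$. In particular $\epsilon(\one)=1$ and $\epsilon(a^*)=\epsilon(a)$, and it follows that $\epsilon$ is a sign character. The assertion follows from $f_L(\mathbf a)=f_L(\sigma\mathbf a)$ and \eqref{sign}.
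\end{proof}

\begin{thm}\label{closed}
For complex modular categories $\cC$ and $\cD$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau_\cC(M)=\tau_\cD(M)$ for all closed connected oriented $3$-manifolds $M$.
\item[(b)] $\tau_\cC(M)=\tau_\cD(M)$ for all oriented surface bundles $M$ over the circle with $b_1(M)=1$.
\item[(c)] $\{L\}_\cC=\{L\}_\cD$ for all framed links $L$.
\item[(d)] $\cD$ is ribbon equivalent to $\cC^\epsilon$ for some sign character $\epsilon$.
\end{enumerate}
If all $d_a$ are positive in both categories, then these conditions hold if and only if $\cC$ and $\cD$ are ribbon equivalent.
\end{thm}
\begin{proof}
By \eqref{sign}, the invariants of links and the weights $d_a$ change by the same signs in $\cC^\epsilon$. So (d) implies (c). By \eqref{RT}, (c) implies (a), and (a) contains (b). Lemma~\ref{uncolor} and Theorem~\ref{colored} show that (c) implies (d).

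Assume (b), and choose $N$ with $\theta^N=\id$ in both categories. For $L$ and $L'$ as in Lemma~\ref{fibered}, the bundle obtained by surgery on $L'$ has the invariant
\begin{equation}\label{bundle}
\delta^{-1}\Delta_-^{1-n}\{L\}.
\end{equation}
For the $0$-framed unlink with two components this is $\Delta_+$, and the mirror image gives $\Delta_-$. So $\Delta_\pm$ and $\delta$ are the same for $\cC$ and $\cD$. By \eqref{bundle}, $\{L\}_\cC=\{L\}_\cD$ whenever the linking matrix of $L$ has row sums $0$.

Now let $L_0$ be arbitrary, with homology basis $e_1,\dots,e_n$. Add a split $0$-framed unknot with class $e_0$, and slide it over each component of $L_0$ so that its class becomes $e_0-\sum_{i\ge1}e_i$. The sum of the new basis is the null vector $e_0$, so the new link $L$ has row sums $0$. Handle slides preserve $\{\cdot\}$, so $\{L\}=\delta\{L_0\}$. This proves (c).

Finally, if all dimensions are positive, then $\epsilon=1$ in (d).
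\end{proof}

For a complex semisimple Hopf algebra $A$, the category $\Mod{D(A)}$ is the Drinfel'd center of $\Mod{A}$. It has $\Delta_\pm=\dim A$, so its field theory has no anomaly and gives linear representations of the mapping class groups of closed surfaces.

\begin{cor}\label{double}
For complex semisimple Hopf algebras $A$ and $B$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Mod{D(A)}$ and $\Mod{D(B)}$ are braided equivalent.
\item[(b)] $\sharp(M,A)=\sharp(M,B)$ for all closed connected oriented $3$-manifolds $M$.
\item[(c)] In every genus, the mapping class group representations of $D(A)$ and $D(B)$ have the same character.
\end{enumerate}
\end{cor}
\begin{proof}
For closed $M$, the number $\sharp(M,A)/\dim A$ is the state sum invariant of $\Mod{A}$ \cite{BW}. This state sum is the invariant $\tau(M)$ of the center \cite{TV}. Also $\sharp(S^1\times S^2,A)=\dim A$, and the invariant $\tau$ of a mapping torus is the trace of its monodromy. Apply Theorem~\ref{closed}, noting that all dimensions are positive.
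\end{proof}

\section{Examples}

In this section we show that three features of the results cannot be removed: the use of polynomials in positive characteristic, the sign twist, and the unbounded complexity of the links and manifolds. We use Kuperberg's formula $\sharp(M,\kk[G])=|\Hom(\pi_1M,G)|$ for a finite group $G$.

\subsection{Positive characteristic and the sign twist}

\begin{exam}\label{charp}
Let $\ch(\kk)=p>0$, and let $\ell$ be a prime with $\ell\equiv1\pmod p$. The group algebras of $\mathbb Z/\ell^2$ and $(\mathbb Z/\ell)^2$ are semisimple and cosemisimple. They are not monoidally Morita equivalent, since their groups of invertible modules differ. By Lemma~\ref{heegaard}, the value of any closed planar network on either algebra is a power of $\ell$, and so equals $1$ in $\kk$. Thus closed networks do not suffice in Theorem~\ref{hopf}(1).
\end{exam}

\begin{exam}
Let $\cC$ be the semion category, whose non-trivial simple object $a$ is invertible with $d_a=1$ and $\theta_a=\sqrt{-1}$. Put $\epsilon(a)=-1$. Then $a$ has dimension $-1$ in $\cC^\epsilon$, so $\cC$ and $\cC^\epsilon$ are not ribbon equivalent. They have the same invariants of all closed $3$-manifolds.
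\end{exam}

\subsection{Links with a bounded number of components}

Fix an odd prime $p$ and $m\ge2$, and let $Q=(\mathbb Z/p)^m$. The following module comes from Carlson's shifted cyclic subgroups \cite{Ca}.

\begin{lem}\label{module}
There is a finite $\mathbb F_pQ$-module $W$ such that $H^2(Q,W)\ne0$, but $H^1(S,W)=H^2(S,W)=0$ for every proper subgroup $S$ of $Q$.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_m$ generate $Q$, and let $\lambda_1,\dots,\lambda_m$ be a basis of $\mathbb F=\mathbb F_{p^m}$ over $\mathbb F_p$. Put $u=\sum_i\lambda_i(g_i-1)$ and $W=\mathbb FQ/(u)$.

Let $S$ have index $p$, and let $\mathfrak m$ be the augmentation ideal. The class of $u$ in $\mathfrak m/\mathfrak m^2=\mathbb F\otimes Q$ is not in $\mathbb F\otimes S$, since the $\lambda_i$ are independent over $\mathbb F_p$. So $\mathbb FS$ and $u$ generate $\mathbb FQ$. As $u^p=0$, counting dimensions gives $\mathbb FQ\cong\mathbb FS\otimes\mathbb F[u]/(u^p)$. Thus $W\cong\mathbb FS$ as an $S$-module, and $W$ is free over every proper subgroup.

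The exact sequence
$$0\longrightarrow W\xrightarrow{\,u^{p-1}}\mathbb FQ\xrightarrow{\ u\ }\mathbb FQ\longrightarrow W\longrightarrow0$$
shows that $H^2(Q,W)\cong W^Q/N_QW$, where $N_Q$ is the norm. The space $N_SW=W^S$ is a line over $\mathbb F$, so $Q$ acts trivially on it. Hence $W^Q\neq0$ and $N_QW=pW^S=0$.
\end{proof}

\begin{lem}\label{detect}
For $0\ne\psi\in H^2(Q,W)$ there are a closed connected oriented $3$-manifold $M$ and a homomorphism $\phi:\pi_1M\to Q$ with $\phi^*\psi\ne0$.
\end{lem}
\begin{proof}
Put $\widehat W=\Hom(W,\mathbb Q/\mathbb Z)$ and $H=\widehat W\rtimes Q$. Let $\eta\in H^1(H,\widehat W)$ be the class of the projection onto $\widehat W$, and put $\omega=\eta\cup\psi\in H^3(H,\mathbb Q/\mathbb Z)$. In the Lyndon--Hochschild--Serre spectral sequence of $\widehat W\subset H$, the class $\omega$ has filtration $2$. It is represented by $\pm\psi\in E_2^{2,1}=H^2(Q,W)$.

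The only differential with this target is $d_2:E_2^{0,2}\to E_2^{2,1}$. The automorphism $-1$ of $\widehat W$ acts trivially on $E_2^{0,2}\subset\Hom(\Lambda^2\widehat W,\mathbb Q/\mathbb Z)$, and as $-1$ on $E_2^{2,1}$. Since $p$ is odd, $d_2=0$. Hence $\omega\ne0$, and $\omega$ is non-zero on some class of $H_3(H,\mathbb Z)$.

Every such class is represented by a closed oriented $3$-manifold mapping to $BH$. On some component $M$ the pullback of $\eta\cup\psi$ is non-zero, and so the pullback of $\psi$ is non-zero.
\end{proof}

\begin{thm}\label{nobound}
For every $n$ and every odd prime $p$ there are $p$-groups $G_0$ and $G_1$ of the same order with the following properties over $\mathbb C$.
\begin{enumerate}
\item[(1)] There is a bijection between the simple modules of $D(\mathbb C[G_0])$ and those of $D(\mathbb C[G_1])$ which preserves the invariants of all colored framed links with at most $n$ components.
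\item[(2)] $\sharp(M,\mathbb C[G_0])=\sharp(M,\mathbb C[G_1])$ for all compact connected oriented $M$ with $\dim H^1(M,\mathbb F_p)\le n$.
\item[(3)] The module categories of the two doubles are not braided equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $n\ge3$. Take $m=n+2$, the module $W$ of Lemma~\ref{module}, and $0\ne\psi\in H^2(Q,W)$. Let $G_0=W\rtimes Q$, and let $G_1$ be the extension of $Q$ by $W$ with class $\psi$.

We first prove (3). Every homomorphism $\phi:\pi\to Q$ has $|Z^1(\pi,W)|$ lifts to $G_0$. It has the same number of lifts to $G_1$ if $\phi^*\psi=0$, and none otherwise. So the manifold of Lemma~\ref{detect} has $|\Hom(\pi_1M,G_1)|<|\Hom(\pi_1M,G_0)|$. Apply Corollary~\ref{double}.

For a proper subgroup $S<Q$, let $G_i(S)$ be its preimage in $G_i$. Since $H^2(S,W)=0$, there is an isomorphism $\iota_S:G_0(S)\to G_1(S)$ inducing the identity on $W$ and on $S$. Since $H^1(S,W)=0$, it is unique up to conjugation by $W$.

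Call a finitely generated group $\pi$ \emph{small} if $\dim\Hom(\pi,\mathbb F_p)\le n$. For small $\pi$, every $\rho:\pi\to G_0$ has its image in some $G_0(S)$. By uniqueness, the $W$-conjugacy class of $\iota_S\rho$ does not depend on the choice of $S$ or $\iota_S$. We obtain a bijection
$$\Hom(\pi,G_0)/W\longrightarrow\Hom(\pi,G_1)/W,$$
which preserves the sizes of the classes and is natural in the small group $\pi$. It is also $Q$-equivariant. Indeed, for $g\in G_0$ the images of $\rho$ and $g$ generate a subgroup of $Q$ of rank at most $n+1<m$, so one $\iota_S$ applies to both. Hence we get a natural bijection between $G_0$-conjugacy classes and $G_1$-conjugacy classes of homomorphisms, again preserving sizes. This proves (2).

Let $\mathcal F_i$ be the space of conjugation-invariant functions on $\Hom(\mathbb Z^2,G_i)$, the set of commuting pairs. The bijection for $\mathbb Z^2$ gives an isomorphism $\mathcal F_0\to\mathcal F_1$, $f\mapsto f'$. For small $\pi$ and homomorphisms $j_\nu:\mathbb Z^2\to\pi$, naturality gives
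\begin{equation}\label{count}
\sum_{\rho:\pi\to G_0}\prod_\nu f_\nu(\rho j_\nu)=\sum_{\rho:\pi\to G_1}\prod_\nu f'_\nu(\rho j_\nu).
\end{equation}
Make $\mathcal F_i$ an algebra by convolution in the second variable:
$$(f_1*f_2)(g,h)=\sum_{h_1h_2=h}f_1(g,h_1)f_2(g,h_2),$$
where $h_1$ and $h_2$ commute with $g$. Taking $\pi=\mathbb Z^2$ in \eqref{count} shows that the non-degenerate form $(f_1,f_2)=\sum f_1(g,h)f_2(g,h)$ is preserved. Taking for $\pi$ the product of $\mathbb Z$ and a free group of rank $2$ shows that $(f_1*f_2,f_3)$ is preserved. So $f\mapsto f'$ is an algebra isomorphism.

A module $a$ of the double is a $G_i$-graded representation of $G_i$. Let $\chi_a(g,h)$ be the trace of $h$ on its part of degree $g$. By the character theory of the centralizers, the primitive idempotents of $\mathcal F_i$ are the functions $d_a\chi_a/|G_i|$ for simple $a$. So there is a bijection $\sigma$ of simple modules with $d_a\chi_a'=d_{\sigma a}\chi_{\sigma a}$. By \eqref{count} for $\pi=\mathbb Z$, the sum $\sum_g f(g,1)$ is preserved. This gives $d_a^2=d_{\sigma a}^2$, and hence $\chi_a'=\chi_{\sigma a}$.

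Finally, the link invariants of the double of a group are given by the standard formula (see \cite{FQ})
$$\langle L;\mathbf a\rangle=\sum_{\rho:\pi_1(S^3\setminus L)\to G_i}\ \prod_\nu\chi_{a_\nu}(\rho j_\nu),$$
where $j_\nu$ is given by the meridian and the framing longitude of the $\nu$-th component. The group of a link with at most $n$ components is small, so \eqref{count} proves (1).
\end{proof}

In particular, no finite list of links determines all modular categories. A mapping torus of genus $g$ has $\dim H^1(M,\mathbb F_p)\le2g+1$, so the genus in Corollary~\ref{double}(c) cannot be bounded either.

\section{Appendix: Separation of closed orbits}

In this appendix we prove the result used in Theorem~\ref{main}. In characteristic $0$ it is classical, and it is the tool used in \cite{DKS,Me}. In characteristic $p$ we use Steinberg modules, following the idea of Haboush's proof of Mumford's conjecture \cite{Ha}. That characteristic polynomials should replace traces is familiar from Donkin's theorem on matrix invariants \cite{Do}.

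Let $U$ and $V$ be non-zero finite-dimensional vector spaces, and put $\GG=GL(U)\times GL(V)$. A \emph{mixed tensor space} is a tensor product of copies of $U,U^*,V,V^*$. Fix mixed tensor spaces $E_1,\dots,E_s$ and put $\mathcal E=\bigoplus_i E_i$. A \emph{contraction scheme} on a mixed tensor space $T$ is a rule $\Theta$ which builds an element $\Theta(z)\in\End(T)$ from the components $z_i$ of $z\in\mathcal E$ and identity maps, by tensor products, permutations and contractions. It is \emph{scalar} if $T=\kk$.

\begin{lem}\label{steinberg}
Let $E_0$ be a submodule of a finite-dimensional $\GG$-module $E$, and let $\varphi:E_0\to\kk$ be $\GG$-invariant. There are a mixed tensor space $T$, a non-zero idempotent $e\in\End(T)$ and a $\GG$-map $\Psi:E\to\End(T)$ such that $\Psi(v)=\varphi(v)e$ for $v\in E_0$. In characteristic $0$ one can take $T=\kk$.
\end{lem}
\begin{proof}
In characteristic $0$ this follows from complete reducibility. Let $\ch(\kk)=p>0$, and let $q$ be a power of $p$. For each factor $GL_r$ of $\GG$ take the weight $(q-1)(r-1,\dots,1,0)$, and let $\lambda$ be the resulting weight of $\GG$. The simple module $\St$ of highest weight $\lambda$ is both the Weyl module and the induced module of that weight \cite[II.3.18]{Jan}.

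The module $\St$ is a direct summand of a mixed tensor space $T$. It suffices to check this for $GL_r$. The weight is a partition of some integer $d$ with distinct non-zero parts. So there are two polytabloids of this shape whose inner product is non-zero in $\kk$ \cite[Lemma 10.4]{Jam}. They are highest weight vectors in $(\kk^r)^{\otimes d}$, and so define two maps from the Weyl module $\St$ to $(\kk^r)^{\otimes d}$. The adjoint of one, for the standard contravariant form, composed with the other is a non-zero scalar. This gives the splitting.

Put $N=(E/E_0)^*$, and take $q$ so large that $\lambda+\nu$ is dominant for every weight $\nu$ of $N$. By the tensor identity and Kempf's vanishing theorem, $\St\otimes N$ has a filtration by induced modules. Since $\St$ is a Weyl module, \cite[II.4.13]{Jan} gives
$$\Ext^1_\GG(E/E_0,\End(\St))=\Ext^1_\GG(\St,\St\otimes N)=0 .$$
Hence $v\mapsto\varphi(v)\,\id_{\St}$ extends to a $\GG$-map $E\to\End(\St)$. Compose it with the inclusion $\End(\St)\subset\End(T)$ given by the splitting.
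\end{proof}

\begin{prop}\label{sep}
Let $\xi,\zeta\in\mathcal E$ have closed $\GG$-orbits. If $\Theta(\xi)$ and $\Theta(\zeta)$ have the same characteristic polynomial for every contraction scheme $\Theta$, then $\GG\xi=\GG\zeta$. In characteristic $0$, scalar schemes suffice.
\end{prop}
\begin{proof}
Invariant polynomials separate the closed orbits of a reductive group \cite{Ha}. So it suffices to prove $f(\xi)=f(\zeta)$ for every invariant polynomial $f$ which is homogeneous of some degree $n_i$ in each $E_i$.

Put $E=\bigotimes_i E_i^{\otimes n_i}$ and $\hat z=\bigotimes_i z_i^{\otimes n_i}$, and let $E_0$ be the span of all $\hat z$. There is a unique linear form $\varphi$ on $E_0$ with $\varphi(\hat z)=f(z)$, and by uniqueness it is invariant. Take $T$, $e$ and $\Psi$ as in Lemma~\ref{steinberg}.

In every characteristic, the invariants of a mixed tensor space are spanned by complete contractions \cite{DP}. Applied to $\Psi\in E^*\otimes\End(T)$, this gives scalars $c_j$ and schemes $\Theta_j$ on $T$ such that
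$$f(z)\,e=\Psi(\hat z)=\sum_j c_j\Theta_j(z)\qquad(z\in\mathcal E).$$
In characteristic $0$ we have $T=\kk$, and the proof is complete.

In general, a composite of schemes on $T$ is again a scheme. So $\xi$ and $\zeta$ define two representations of the free monoid on the $\Theta_j$, in which every element has the same characteristic polynomial. By the Brauer--Nesbitt theorem these representations have the same composition factors. Therefore $f(\xi)e$ and $f(\zeta)e$ have the same characteristic polynomial. Since $e$ is a non-zero idempotent, $f(\xi)=f(\zeta)$.
\end{proof}

\end{document}
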